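\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\LD}{\langle\!\langle}
\newcommand{\RD}{\rangle\!\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Str}{Str}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\title{A gap theorem for the spectral dimension of atoms of quantum cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

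\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

The decomposition of quantum cohomology into atoms has become a working tool in birational geometry. Let $X$ be a smooth complex projective variety. At a generic point of its even cohomology, the eigenvalues of quantum multiplication by the Euler field cut $H^*(X)$ into pieces, called the \emph{atoms} of $X$. By Iritani's theorem \cite{Ir}, the atoms of a blow-up are those of the base together with copies of those of the center. Katzarkov-Kontsevich-Pantev-Yu \cite{KKPY} used a Hodge-theoretic version of this decomposition to prove that a very general cubic fourfold is irrational. An atom $A$ carries the following data (see Section 2 for the definitions):
\begin{itemize}
\item[(1)] a Frobenius superalgebra structure. We call $\dim A^{\ev}$ the \emph{rank} of $A$, and we put $b=\dim A^{\odd}$;
\item[(2)] Hodge numbers $h^k(A)$, which remember only the difference $k=p-q$;
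\item[(3)] a formal connection in a variable $z$. When it is regular singular with real exponents, it defines the \emph{spectral dimension} $d$ of $A$. Up to logarithms, the most singular flat section grows like $z^{-d/2}$.
\end{itemize}
The exponential type conjecture predicts that $d$ is always defined and rational. For the small quantum connection of a Fano variety that conjecture is a theorem \cite{Ch,PS}.

The spectral dimension is meant to measure how large a variety has to be in order to contain a given atom \cite[Chapter 9]{CKK}. It is $0$ for a point and $1$ for a curve of positive genus. It need not be an integer. For the main atom of a Fano hypersurface of degree $k$ and dimension $n\geq3$ one expects the fractional Calabi-Yau dimension $(n+2)(k-2)/k$ of its Kuznetsov component \cite{Ku}. These examples give the values
$$0,\quad 1,\quad \frac53,\quad 2,\quad \frac73,\quad \frac52,\quad \frac83,\quad 3,\quad \cdots$$
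where $5/3$ comes from the cubic threefold. The following problem goes back to Kontsevich's lectures on the blow-up formula, in which such lists for complete intersections appear.

\begin{prob}\label{prob}
Which numbers occur as spectral dimensions of atoms? In particular, are the gaps at the beginning of the above list present for arbitrary varieties?
\end{prob}

The purpose of this article is to treat the range $d<2$, which lies below the dimension of a surface. The first gap is a genus-0 phenomenon, and it needs no hypothesis.

\begin{thm}\label{thm:first gap}
Let $A$ be an atom of spectral dimension $d$. If $d<1$, then $A$ is one-dimensional and $d=0$. If $1\leq d<2$, then $A$ has rank two.
\end{thm}

The interval $1<d<2$ is of a different nature, since the WDVV equation allows atoms of rank two with any value of $d\geq1$. The restrictions come from genus one and genus two. We use the following property of $X$.
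\begin{itemize}
\item[(V)] The Gromov-Witten theory of $X$ satisfies the Virasoro constraints in genus $0$ and genus $1$.
\end{itemize}
According to Liu-Wang \cite[Theorem 1]{LWa}, the Virasoro constraints hold in all genera for every smooth projective variety. That preprint is very recent, and its authors state that they have not yet verified its machine-generated proof. We therefore keep (V) visible in our statements.

We call an atom \emph{balanced} if the grading operator compresses to zero on $A^{\odd}$. This is automatic if $A^{\odd}=0$, and also if the odd cohomology of $X$ lies in the middle degree. The latter case includes all threefolds with $b_1=0$ and all complete intersections of ample divisors in flag varieties or smooth projective toric varieties. Our main result is

\begin{thm}\label{thm:gap}
Let $X$ satisfy {\rm (V)}, and let $A$ be a balanced atom of $X$ with rational spectral dimension $d<2$. Then
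$$d\in\Big\{0,\ 1,\ \frac53\Big\}.$$
If $d=5/3$, then either $A^{\odd}=0$, or $A^{\odd}$ has the Hodge numbers of the cubic threefold, that is, $b=10$ and $h^{1}(A)=h^{-1}(A)=5$.
\end{thm}

All three values occur. Together with \cite{LWa}, this determines the rational spectral dimensions below $2$ for all varieties, of any dimension, whose odd cohomology lies in the middle degree. Theorem \ref{thm:gap} is deduced from a \emph{Libgober-Wood formula for a single atom}, which is the technical core of the paper.

\begin{thm}\label{thm:LW}
Let $X$ satisfy {\rm (V)}, and let $A$ be a balanced atom of rank two with spectral dimension $d\notin\ZZ$. Then one of the two numbers $\delta=d$ and $\delta=2-d$ satisfies
\begin{equation}\label{eq:LW}
6\delta^2-2\delta=\sum_{k\ \mathrm{odd}}(3k^2-\delta)\,h^k(A).
\end{equation}
\end{thm}

This formula is not limited to $d<2$. The next statement applies, for instance, to rationally connected threefolds.

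\begin{cor}\label{cor:threefold}
Let $X$ be a threefold with $h^{1,0}=h^{3,0}=0$ which satisfies {\rm (V)}. If an atom of $X$ has rank two and rational spectral dimension $d\notin\ZZ$, then
$$(d,b)\in\Big\{\Big(\frac53,0\Big),\ \Big(\frac53,10\Big),\ \Big(\frac73,42\Big),\ \Big(\frac83,112\Big)\Big\}.$$
\end{cor}

Several points are left open. We do not know whether the pairs $(5/3,0)$ and $(8/3,112)$ occur, or whether every atom of rank two is balanced. We do not prove that $d$ is rational; without this assumption the proof of Theorem \ref{thm:gap} leaves seven further explicit values (Remark \ref{rem:irrational}). For $d\geq2$, Problem \ref{prob} remains open.

\subsection{Relation to earlier work}

Exponents of atoms have been computed in many examples and used as obstructions to rationality. We refer to the lectures of Cavenaghi-Katzarkov-Kontsevich \cite{CKK}. Kontsevich-Szabo \cite{KS} give normal forms for non-semisimple quantum connections and study their moduli. These works rest on genus-0 theory. We are not aware of an earlier result which excludes values of $d$ between $1$ and $2$ for a general class of varieties.

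Several ideas in the proof come from elsewhere. The argument for Theorem \ref{thm:first gap} is the analogue of Varchenko's argument on the $\mu$-constant stratum of a singularity \cite{Va}. For the whole of $H^*(X)$, the second moment of the Hodge numbers is given by Libgober-Wood \cite{LW}. Hertling \cite{He} obtained the variance of the spectrum of a quasihomogeneous singularity from the genus-1 potential. Liu \cite{L1} observed that the genus-1 Virasoro constraints must be compatible with the algebraic relations among the powers of the Euler field. The separation of the Virasoro operators by eigenvalues extends Givental's treatment of the semisimple case \cite{Gi}.

In genus two, Eguchi-Getzler-Xiong \cite{EGX} studied semisimple theories with two primary fields. Li-Shen-Zhou \cite{LSZ} found that the Belorousski-Pandharipande relation \cite{BP} becomes the Chazy equation for the elliptic curve and the Fermat cubic. We use the same mechanism for a nilpotent factor of an arbitrary theory. The alternative between $d$ and $2-d$ reflects Dubrovin's inversion symmetry \cite{Du}, whose effect on the genus-1 potential was computed by Strachan \cite{St}.

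Section two recalls atoms and Givental's form of the Virasoro constraints. Section three proves Theorem \ref{thm:first gap} and puts atoms of rank two into a normal form. Section four proves Theorem \ref{thm:LW} and derives the remaining statements. The appendix checks the example of the cubic threefold.

\section{A review of atoms and Virasoro constraints}

\subsection{The quantum connection}

Let $X$ be connected of dimension $n$. Let $H=H^*(X,\CC)$, viewed as a superspace with the Poincar\'e pairing $\eta$. Let $\Lambda$ be the Novikov ring of effective curve classes modulo torsion. We fix a basis $\{\phi_i\}$ of $H^{\ev}$ with $\phi_i\in H^{p_i,q_i}$, and write $\tau=\sum\tau^i\phi_i$. Let $K$ be an algebraic closure of the fraction field of the domain $\Lambda[[\tau]]$, and put $H_K=H\otimes K$. Each $w\in H^{\ev}_K$ defines a derivation $\partial_w$ of $K$.

The Gromov-Witten classes shifted by $\tau$ form a cohomological field theory $\Omega^\tau$ with flat unit on $H_K$. Its product is the big quantum product $\star$. We define operators $\mu,\nu$ and vectors $E,N$ by
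\begin{align*}
\mu|_{H^{p,q}}&=\frac{p+q-n}{2}, & E&=c_1(X)+\sum_i\Big(1-\frac{p_i+q_i}{2}\Big)\tau^i\phi_i,\\
\nu|_{H^{p,q}}&=\frac{p-q}{2}, & N&=-\sum_i\frac{p_i-q_i}{2}\,\tau^i\phi_i.
\end{align*}
Put $\cH=H_K[[z]]$. On $\cH[z^{-1}]$ we have the operators
$$
\nabla=z\partial_z+\mu+\frac{E\star}{z},\qquad
\nabla_w=\partial_w-\frac{w\star}{z},\qquad
V=\nu+\frac{N\star}{z},
$$
and we put $\nabla^{\pm}=\nabla\pm V$. Thus $\nabla^+$ and $\nabla^-$ are the quantum connections for the gradings by $p$ and by $q$.

Let $S=1+O(z^{-1})$ be the fundamental solution given by the two-point descendants, so that $\nabla_w=S\partial_wS^{-1}$. The virtual classes are algebraic cycles of the expected dimension. Hence $S$ is homogeneous for both gradings, which means that
\begin{equation}\label{eq:S}
\nabla=S\Big(z\partial_z+\mu+\frac{c_1(X)\cup}{z}\Big)S^{-1},\qquad V=S\nu S^{-1}.
\end{equation}
It follows that $\nabla$ commutes with $V$ and with every $\nabla_w$. It also follows that $V$ and $\nu$ have the same characteristic polynomial, on the even and on the odd part separately. In particular $N\star$ is nilpotent.

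Finally, the pairing $(f,g)=\eta(f(-z),g(z))$ satisfies
\begin{equation}\label{eq:pairing}
z\partial_z(f,g)=(\nabla f,g)+(f,\nabla g),\qquad (Vf,g)+(f,Vg)=0.
\end{equation}

\subsection{Atoms and their spectral dimension}

\begin{df}
An \emph{atom} of $X$ is a generalized eigenspace $A\subset H_K$ of $E\star$. It is \emph{balanced} if $\eta(\mu\alpha,\beta)=0$ for all $\alpha,\beta\in A^{\odd}$.
\end{df}

An atom is a direct factor of the Frobenius algebra $H_K$. We denote its eigenvalue by $u$, its unit by $e$, and the projection $e\star$ onto it by $\pi$. The sum of the other atoms is $A^\perp$. The pairing on $A^{\odd}$ is symplectic, so $b$ is even.

We use the standard splitting of a formal connection by the eigenvalues of its leading term (see \cite{HYZZ,KKPY}). It gives an orthogonal decomposition into $K[[z]]$-modules
$$\cH=\bigoplus_A\cH_A,\qquad \cH_A/z\cH_A=A.$$
Here $\cH_A[z^{-1}]$ consists of those $f$ for which $(z\nabla-u)^jf$ tends to zero $z$-adically. It is preserved by $\nabla$, $\nabla_w$ and $V$. On it, the twisted operators
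$$\nabla_A=\nabla-\frac{u}{z},\qquad \nabla_{A,w}=\nabla_w+\frac{\partial_wu}{z}$$
still commute with each other.

We define $h^k(A)$ to be the multiplicity of $k/2$ as an eigenvalue of $V$ on $\cH_A[z^{-1}]$. Then $\sum_Ah^k(A)=\sum_{p-q=k}h^{p,q}(X)$. By \eqref{eq:pairing} we have $h^k(A)=h^{-k}(A)$.

\begin{df}
Put $\cL=\cH_A^{\ev}$ and $\cM=\cL[z^{-1}]$. We say that $A$ is \emph{regular} if $\nabla_A$ is regular singular on $\cM$ with real exponents. In that case $\cM$ is the completed direct sum of the finite-dimensional generalized eigenspaces $\cM_\xi$ of $\nabla_A$, with $\xi\in\mathbb{R}$ and $z\cM_\xi=\cM_{\xi+1}$. The \emph{spectral dimension} of $A$ is
$$d=-2\max\{\xi\ :\ \cL\subset\cM_{\geq\xi}\}.$$
\end{df}

Whenever we speak of the spectral dimension, the atom is understood to be regular.

\begin{rem}
The Hodge atoms of \cite{KKPY,CKK} are formed at a generic Hodge class instead of a generic even class. The two notions agree when Hodge classes span $H^{\ev}$. Genericity matters: the cubic surface has a Kuznetsov component of dimension $4/3$, while its big quantum cohomology is generically semisimple.
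\end{rem}

\subsection{Virasoro constraints}

We follow Givental \cite{Gi}; see also \cite{CGT}. A cohomological field theory $\Omega$ with flat unit on $H_K$ has an ancestor potential $\cA=\exp\sum_g\hbar^{g-1}F_g(\mathbf{t})$. An infinitesimally symplectic operator $\ell$ has a quantization $\widehat{\ell}$, written in the shifted variables $\mathbf{q}(z)=\mathbf{t}(z)-z1$. The signs are such that $z^{-1}$ gives the string operator.

\begin{df}
We call $\ell$ a \emph{symmetry} of $\Omega$ if $\cA^{-1}\widehat{\ell}\cA=C+O(\hbar)$ for a constant $C\in K$.
\end{df}

This condition involves only genus $0$ and genus $1$. We need two standard facts.
\begin{itemize}
\item[(G1)] The descendant potential $\mathcal{D}_X$ equals $\widehat{S}^{-1}\cA_{\Omega^\tau}$, up to a factor which depends only on $\tau$. Conjugation by $\widehat S$ agrees with conjugation by $S$ before quantization, up to an additive constant \cite{Gi,CGT}.
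\item[(G2)] Let $R(z)=1+O(z)$ be an even automorphism of $\cH$ which preserves $(\ ,\ )$. The unit-preserving action of $R^{-1}$ on $\Omega$ is a cohomological field theory with flat unit and with the same Frobenius algebra. Its potential is $\widehat R^{-1}\cA$, up to a constant factor \cite{FSZ,PPZ}. If $\ell$ is a symmetry of $\Omega$, then $R^{-1}\ell R$ is a symmetry of the new theory.
\end{itemize}

Put $\ell_0=z\partial_z+\frac12+\mu+\nu+z^{-1}c_1(X)\cup$ and $\ell_k=z^{-1}(z\ell_0)^{k+1}$. The Virasoro operators are
$$L_k=\widehat{\ell_k}+\frac{\delta_{k,0}}{4}\Str\Big(\frac14-(\mu+\nu)^2\Big),\qquad k\geq-1.$$
Property (V) means that $\mathcal{D}_X^{-1}L_k\mathcal{D}_X=O(\hbar)$ for all $k\geq-1$. The statement of \cite[Theorem 1]{LWa} is that $L_k\mathcal{D}_X=0$ for all $k\geq-1$ and all $X$.

\begin{lm}\label{lm:polynomial}
Assume {\rm (V)}, and put $B^\pm=z(\nabla^\pm+\frac12)$. For every $P\in K[\lambda]$, the operators $z^{-1}P(B^\pm)$ are symmetries of $\Omega^\tau$.
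\end{lm}
\begin{proof}
By \eqref{eq:S} we have $S\ell_kS^{-1}=z^{-1}(B^+)^{k+1}$. These operators are symmetries by (G1), and so are their $K$-linear combinations. Complex conjugation preserves the Gromov-Witten invariants and exchanges $H^{p,q}$ with $H^{q,p}$. So (V) also holds with $-\nu$ in place of $\nu$, which gives the claim for $B^-$.
\end{proof}

\section{Atoms of small dimension}

Only genus-0 theory is used in this section.

\subsection{The first gap}

We start with an elementary observation. If $\alpha,\beta\in A^{\odd}$, then $\alpha\star\beta$ is an even element of square zero. If $A$ has rank one, this gives $\eta(\alpha,\beta)=\eta(e,\alpha\star\beta)=0$. So an atom of rank one has no odd part.

For a regular atom, let $F^\xi\subset A^{\ev}$ be the image of $\cL\cap\cM_{\geq\xi}$. Then $F^{-d/2}=A^{\ev}$, and $F^\xi=0$ for large $\xi$.

\begin{lm}\label{lm:degree}
Let $A$ be regular, and let $\fm$ be the nilradical of $A^{\ev}$.
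\begin{enumerate}
\item We have $A^{\ev}=Ke\oplus\fm$ and $\fm\subset F^{1-d/2}$.
\item We have $(\cM_\xi,\cM_{\xi'})\subset Kz^{\xi+\xi'}$, and this pairing is zero unless $\xi+\xi'\in\ZZ$. In particular $\eta(F^\xi,F^{\xi'})=0$ if $\xi+\xi'>0$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $w\in A^{\ev}$. The operator $\nabla_{A,w}$ commutes with $\nabla_A-\xi$ for real $\xi$, so it preserves each $\cM_\xi$. Hence $z\nabla_{A,w}$ maps $\cM_{\geq\xi}$ into $\cM_{\geq\xi+1}$. It also preserves $\cL$, and it acts on $\cL/z\cL$ as $\partial_wu-w\star$. Therefore multiplication by $w-(\partial_wu)e$ maps $F^\xi$ into $F^{\xi+1}$.

This shows that $w-(\partial_wu)e$ is nilpotent, so $A^{\ev}=Ke\oplus\fm$ and $\partial_wu=0$ for $w\in\fm$. For such $w$ we get $w=w\star e\in F^{1-d/2}$. This proves (1).

For (2), let $f\in\cM_\xi$ and $g\in\cM_{\xi'}$. By \eqref{eq:pairing}, the Laurent series $(f,g)$ is killed by a power of $z\partial_z-\xi-\xi'$.
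\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first gap}]
Suppose first that $A$ has rank one. A generator $f$ of $\cL$ satisfies $\nabla_Af=(\xi+O(z))f$ for some $\xi$. Since $(f,f)$ is a unit, \eqref{eq:pairing} gives $\xi=0$. Thus $d=0$.

If $d<1$, Lemma \ref{lm:degree} gives $\eta(A^{\ev},\fm)=0$. So $\fm=0$, and $A$ is one-dimensional. If $1\leq d<2$, the lemma gives $\eta(\fm,\fm)=0$. Then $\fm$ is contained in its orthogonal complement in $A^{\ev}$, which is a line. As $d\neq0$, the rank is exactly two.
\end{proof}

\subsection{A normal form in rank two}

Until the end of Section 4.3, $A$ is a balanced regular atom of rank two with $d\notin\ZZ$. Then $\fm$ is a line of square zero, so it is isotropic. Let $x$ be its generator with $\eta(e,x)=1$. For $\alpha,\beta\in A^{\odd}$ we have $\alpha\star\beta\in\fm$, and hence $\eta(x\star\alpha,\beta)=\eta(x,\alpha\star\beta)=0$. So $x$ annihilates $A^{\odd}$. We put
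$$\chi=2-b,\qquad m=\sum_{k\ \mathrm{odd}}k^2h^k(A).$$
Both are even integers.

\begin{lm}\label{lm:normal}
There exist an automorphism $R(z)$ as in {\rm (G2)}, an element $\theta\in K$, an integer $a$ and a number $d_0\in\{d,2-d\}$ with the following properties. Put
$$d_\pm=d_0\pm2a,\qquad r_\pm=\theta(d_\pm-1).$$
\begin{enumerate}
\item $R$ maps $A[[z]]$ onto $\cH_A$, and it maps $A^\perp[[z]]$ onto the sum of the other summands of $\cH$.
\item On $A((z))$ we have
$$R^{-1}\nabla^\pm R=z\partial_z+\mu_\pm+\frac{u+r_\pm\,x\star}{z},$$
where $\mu_\pm$ is a skew-adjoint operator on $A$, independent of $z$.
\item We have
$$\mu_\pm x=\frac{d_\pm}{2}x,\qquad \mu_\pm e\in-\frac{d_\pm}{2}e+Kx,\qquad \Str\mu_\pm^2=\frac{d_\pm^2}{2}-\frac m4.$$
\end{enumerate}
\end{lm}
\begin{proof}
To define $R$ it is enough to give frames with constant pairing for $\cH_A^{\ev}$, for $\cH_A^{\odd}$ and for the complement. Then $R$ sends the reduction modulo $z$ of each frame vector to the vector itself.

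{\bf The even part:}
The number $-d/2$ is an exponent of $\cM$. By Lemma \ref{lm:degree}(2) and the nondegeneracy of the pairing, so is $d/2$. They differ modulo $\ZZ$. Hence $\cM$ is the sum of two isotropic $K((z))$-lines, each spanned by an eigenvector of $\nabla_A$.

Choose an eigenvector $f_1$ which generates the intersection of $\cL$ with one of the lines. Let $f_0$ be the eigenvector in the other line with $(f_0,f_1)=1$. Then
$$\nabla_Af_1=\frac{d_0}{2}f_1,\qquad \nabla_Af_0=-\frac{d_0}{2}f_0$$
for a real number $d_0\notin\ZZ$. The lattice $\cL$ is self-dual, so it has a basis $e_0=f_0+\varphi f_1$, $f_1$ with $\varphi\in z^{-1}K[z^{-1}]$. We compute
$$\nabla_Ae_0=-\frac{d_0}{2}e_0+\big((z\partial_z+d_0)\varphi\big)f_1.$$
Since $z\nabla_A$ preserves $\cL$ and $d_0\notin\ZZ$, we must have $\varphi=\theta/z$ for some $\theta\in K$. Thus
\begin{equation}\label{eq:e0}
\nabla_Ae_0=-\frac{d_0}{2}e_0+\frac{\theta(d_0-1)}{z}f_1 .
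\end{equation}
Moreover $(e_0,e_0)=\theta/z-\theta/z=0$, $(f_1,f_1)=0$ and $(e_0,f_1)=1$.

The reductions of $e_0$ and $f_1$ span the two isotropic lines of $A^{\ev}$, one of which is $\fm$. If $\theta\neq0$, then by \eqref{eq:e0} the reduction of $f_1$ lies in the image of the nilpotent operator $E\star-u$, so it lies in $\fm$. If $\theta=0$, we achieve the same by exchanging the two lines if necessary. After rescaling, $f_1$ reduces to $x$ and $e_0$ reduces to an element of $e+Kx$.

If $\theta\neq0$, the definition of $d$ gives $d=\max(d_0,2-d_0)$. If $\theta=0$, it gives $d=|d_0|$. In that case $x\in F^{1-d/2}$ forces $d_0\geq2-d$, so $d_0=d$. In both cases $d_0\in\{d,2-d\}$.

The operator $V$ is $K((z))$-linear, skew, and commutes with $\nabla_A$. Therefore $Vf_1=af_1$ and $Vf_0=-af_0$ for some $a\in K$. This $a$ is an eigenvalue of $\nu$ on $H^{\ev}$, so it is an integer. The computation leading to \eqref{eq:e0} now applies to $\nabla_A\pm V$, with $d_\pm$ in place of $d_0$.

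{\bf The odd part:}
Since $x$ annihilates $A^{\odd}$, the operator $\nabla_A$ preserves $\cH_A^{\odd}$. It acts on $A^{\odd}$ by $\pi\mu$, which vanishes because $A$ is balanced. Hence $\cH_A^{\odd}$ has a frame of horizontal sections. In this frame the pairing is constant. So is $V$, because it preserves horizontal sections. Thus $\mu_\pm=\pm V$ on the odd part, and the trace of its square is $m/4$.

{\bf The complement:}
Take any parity-preserving isomorphism $R_0$ from $A^\perp[[z]]$ onto the sum of the other summands which is the identity modulo $z$. Put $G=R_0^*(-z)R_0(z)$. Then $R_0G^{-1/2}$ preserves the pairing.
\end{proof}

\section{The Libgober-Wood formula and the gap theorem}

From now on we assume (V). Let $\Omega'$ be obtained from $\Omega^\tau$ by the action of $R^{-1}$, with $R$ as in Lemma \ref{lm:normal}. Let $\cA'$ be its potential. All correlators below belong to $\Omega'$. We write
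$$\LD\tau_{l_1}(v_1),\cdots,\tau_{l_k}(v_k)\RD_g=\sum_j\frac{1}{j!}\langle\tau_{l_1}(v_1),\cdots,\tau_{l_k}(v_k),s,\cdots,s\rangle_{g,k+j},$$
where $s$ is a new formal point of $H_K$ and unstable terms are omitted. The genus-0 three-point functions define a product $\star_s$, which equals $\star$ at $s=0$. The diagonal class is written $\gamma_\alpha\otimes\gamma^\alpha$, with the usual signs for odd classes.

\subsection{Virasoro constraints for a single atom}

\begin{lm}\label{lm:localize}
The theory $\Omega'$ satisfies
\begin{equation}\label{eq:string}
\LD e\RD_0=\frac12\eta(\pi s,s).
\end{equation}
For $g=0,1$ and for both signs, it also satisfies
\begin{equation}\label{eq:L0}
\begin{split}
&\LD r_\pm x-(\mu_\pm+\tfrac12)\pi s\RD_g+\LD\tau_1\big((\mu_\pm+\tfrac32)e\big)\RD_g\\
&\qquad=\delta_{g,0}\,\frac{r_\pm}{2}\eta(x\star s,s)+\delta_{g,1}\Big(\frac{\chi}{16}-\frac14\Str\mu_\pm^2\Big).
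\end{split}
\end{equation}
\end{lm}
\begin{proof}
Fix a sign and put $B=R^{-1}B^\pm R$. By Lemma \ref{lm:polynomial} and (G2), every $z^{-1}P(B)$ is a symmetry of $\Omega'$. We claim that the operators
$$\ell_k^A=z^{-1}\pi(B-u)^{k+1},\qquad k\geq-1,$$
are symmetries too.

The operator $B$ commutes with $\pi$ and preserves each $z^j\cH$. It acts on $z^j\cH/z^{j+1}\cH$ as $(E\pm N)\star$. Since $N\star$ is nilpotent, the only eigenvalue on $A$ is $u$, and the eigenvalues $u'$ on $A^\perp$ are different from $u$. Choose polynomials $P_i$ with
$$P_i\equiv(\lambda-u)^{k+1}\mod(\lambda-u)^i,\qquad P_i\equiv0\mod(\lambda-u')^i\quad\text{for all }u'.$$
On each finite-dimensional space $z^{-j}\cH/z^j\cH$ we have $P_i(B)=\pi(B-u)^{k+1}$ for large $i$. So every matrix entry of $z^{-1}P_i(B)$ is eventually equal to the corresponding entry of $\ell_k^A$.

Each of these operators $\ell$ lowers the order in $z$ by at most one. An ancestor correlator vanishes when its $\psi$-degree exceeds the dimension of the moduli space of curves. Hence any given Taylor coefficient of $\cA'^{-1}\widehat\ell\cA'$ depends on only finitely many matrix entries of $\ell$. This proves the claim.

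The genus-0 part of the constraint $\ell_{-1}^A=z^{-1}\pi$ is \eqref{eq:string}. Next, $\ell_1^A$ and $\ell_{-1}^A$ are both symmetries, and the two unknown constants cancel in their commutator. Thus
$$\cA'^{-1}\big[\widehat{\ell_1^A},\widehat{\ell_{-1}^A}\big]\cA'=O(\hbar).$$
The commutator is given by the usual Virasoro relation on the space $A$,
$$\big[\widehat{\ell_1^A},\widehat{\ell_{-1}^A}\big]=2\,\widehat{\ell_0^A}+\frac12\Str_A\Big(\frac14-\mu_\pm^2\Big).$$
Indeed, the constant comes from contracting the term $\frac{1}{2\hbar}\eta(\pi\mathbf{q}_0,\mathbf{q}_0)$ of $\widehat{\ell^A_{-1}}$ with the second order term of $\widehat{\ell_1^A}$. The latter is determined by the entry of $\ell_1^A=\ell_0^Az\ell_0^A$ from $z^{-1}A$ to $A$. This entry is $\mu_\pm^2-\frac14$, whatever the value of $r_\pm$.

Finally, $\ell_0^A=z\partial_z+\frac12+\mu_\pm+z^{-1}r_\pm x\star$ on $A((z))$. Evaluating the resulting constraint at $\mathbf{q}=s-z1$ gives \eqref{eq:L0}.
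\end{proof}

\subsection{Tautological relations}

Put $\Phi(w)=\LD w,\gamma_\alpha\RD_0\gamma^\alpha$. The topological recursion relations in genus $0$ and genus $1$ read
\begin{equation}\label{eq:TRR}
\begin{split}
\LD\tau_1(w),v_1,v_2\RD_0&=\LD\Phi(w),v_1,v_2\RD_0,\\
\LD\tau_1(w)\RD_1&=\LD\Phi(w)\RD_1+\frac1{24}\Str(w\star_s).
\end{split}
\end{equation}
They turn the left side of \eqref{eq:L0} into a derivative along the vector field
$$\cE_\pm=r_\pm x-(\mu_\pm+\tfrac12)\pi s+\Phi\big((\mu_\pm+\tfrac32)e\big).$$
In the rest of this section all functions are evaluated at even $s$, and we write $\pi s=s_ee+\sigma x$. We also introduce the polynomial
$$Q(\delta)=6\delta^2-\chi\delta-3m.$$
Equation \eqref{eq:LW} says exactly that $Q(\delta)=0$.

\subsubsection{Genus-0 correlators}

\begin{lm}\label{lm:genus0}
If $\theta\neq0$, then for all $v_1,v_2\in H_K$,
\begin{equation}\label{eq:Cx}
\LD x,v_1,v_2\RD_0=\eta(x,v_1)\,\eta(x,v_2).
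\end{equation}
\end{lm}
\begin{proof}
Differentiating \eqref{eq:string} twice gives $e\star_s=\pi$. By the WDVV equation, for $v\in A$ and $v'\in A^\perp$ we have $v\star_sv'=v\star_se\star_sv'=0$. The genus-0 potential has no terms of degree below three. So it is the sum of a function on $A$ and a function on $A^\perp$. In particular $\cE_\pm$ takes values in $A^{\ev}$.

Since $\LD e,x,x\RD_0=\eta(x,x)=0$, the function $f=\LD x,x\RD_0$ depends only on $\sigma$. It vanishes at $\sigma=0$. We differentiate \eqref{eq:L0} for $g=0$ twice in the direction $x$, and use \eqref{eq:TRR} and $x\star x=0$. The result is
$$\LD\cE_+,x,x\RD_0=(d_++1)f.$$
The left side is $f'$ times the $x$-coefficient of $\cE_+$. This coefficient has constant term $r_+\neq0$, so it is invertible. Comparing orders of vanishing in $\sigma$, we get $f=0$. Hence $x\star_sx=0$.

For $\alpha,\beta\in A^{\odd}$, the product $\alpha\star_s\beta$ has square zero, so it is a multiple of $x$. Therefore $\LD x,\alpha,\beta\RD_0=0$. The remaining cases of \eqref{eq:Cx} follow from $e\star_s=\pi$, from $x\star_sA^\perp=0$ and from parity.
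\end{proof}

\subsubsection{Genus-1 correlators}

\begin{lm}\label{lm:genus1}
\begin{enumerate}
\item If $\theta=0$, then $Q(d_+)=Q(d_-)=0$.
\item If $\theta\neq0$, there is a constant $c\in K$ such that
\begin{equation}\label{eq:y}
\LD x\RD_1\big|_{s_e=0}=\frac{c}{\sigma-\theta},\qquad Q(d_\pm)=48\,c\,(d_\pm-1).
\end{equation}
\end{enumerate}
\end{lm}
\begin{proof}
By Lemma \ref{lm:normal}(3), $(\mu_\pm+\frac32)e$ is $\frac12(3-d_\pm)e$ plus a multiple of $x$. We have $\Str(e\star_s)=\chi$. We have $\Str(x\star_s)=0$ at $s=0$, and for all $s$ if $\theta\neq0$. In either situation, \eqref{eq:L0} for $g=1$ and \eqref{eq:TRR} give
\begin{equation}\label{eq:EG}
\LD\cE_\pm\RD_1=\frac{\chi}{16}-\frac14\Str\mu_\pm^2-\frac{(3-d_\pm)\chi}{48}=-\frac{Q(d_\pm)}{48}.
\end{equation}
If $\theta=0$, then $\cE_\pm$ vanishes at $s=0$. This proves (1).

Let $\theta\neq0$. Equation \eqref{eq:string} gives $\Phi(e)=\pi s$, and \eqref{eq:Cx} gives $\Phi(x)=s_ex$. So on the slice $s_e=0$,
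$$\cE_\pm=\Big(r_\pm-\frac{d_\pm+1}{2}\sigma+\frac{3-d_\pm}{2}\sigma\Big)x=(1-d_\pm)(\sigma-\theta)\,x.$$
Substituting this into \eqref{eq:EG} proves (2). The constant $c$ is the same for both signs, because $\LD x\RD_1$ does not depend on the sign.
\end{proof}

\subsubsection{The genus-2 relation}

When $\theta\neq0$, genus one only expresses $Q(d_\pm)$ through the unknown residue $c$. The residue is determined in genus two.

The Belorousski-Pandharipande relation \cite{BP} is a relation among descendant strata of codimension two in $\overline{\mathscr{M}}_{2,3}$. By the splitting axiom, it gives a differential equation for every cohomological field theory. We use the form written down by Liu in \cite[Section 2]{L1}; see also \cite{L2}. For three equal even insertions $w$, it has the shape
\begin{equation}\label{eq:BP}
\begin{split}
0={}&\LD w,\gamma^\alpha,\gamma^\beta\RD_0\Big(\frac{12}{5}\LD\gamma_\alpha,w,w\RD_1\LD\gamma_\beta\RD_1-\frac{18}{5}\LD\gamma_\alpha,w\RD_1\LD\gamma_\beta,w\RD_1\\
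&\hspace{32mm}+\frac1{10}\LD\gamma_\alpha,\gamma_\beta,w,w\RD_1\Big)-\frac1{120}\LD w,w,w,\Delta\RD_1+\mathcal{R}.
\end{split}
\end{equation}
Here $\Delta$ is the handle element, defined by $\eta(\Delta,v)=\Str(v\star_s)$. The remainder $\mathcal{R}$ includes all the genus-2 correlators. At even $s$, each of its terms contains one of the following:
\begin{itemize}
\item the product $w\star_sw$;
\item a primary genus-0 correlator with at least four insertions, of which one is $w$ and at most two are odd.
\end{itemize}

\begin{lm}\label{lm:genus2}
If $\theta\neq0$, then $c=0$ or $c=(12-\chi)/24$.
\end{lm}
\begin{proof}
We take $w=x$ and $s=0$ in \eqref{eq:BP}. We have $x\star x=0$. A correlator of the second kind above is a derivative of \eqref{eq:Cx} in even directions, so it vanishes. Thus $\mathcal{R}=0$.

By \eqref{eq:Cx}, contracting with $\LD x,\gamma^\alpha,\gamma^\beta\RD_0$ replaces both $\gamma_\alpha$ and $\gamma_\beta$ by $x$. Since $\eta(\Delta,e)=\chi$ and $\eta(\Delta,x)=0$, we have $\Delta=\chi x+\Delta^\perp$ with $\Delta^\perp\in A^\perp$ even. By \eqref{eq:y}, the restriction $y$ of $\LD x\RD_1$ to the slice $s_e=0$ depends only on $\sigma$. So $\Delta^\perp$ does not contribute. Multiplying \eqref{eq:BP} by $120$, we obtain at $\sigma=0$
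\begin{equation}\label{eq:Chazy}
(12-\chi)\,y'''+288\,yy''-432\,(y')^2=0.
\end{equation}
For $y=c/(\sigma-\theta)$ this reads $-6(12-\chi)c+144c^2=0$.
\end{proof}

\begin{rem}
For $\chi=0$, equation \eqref{eq:Chazy} is the Chazy equation satisfied by the genus-1 function $-E_2/24$ of an elliptic curve, in agreement with \cite{LSZ}.
\end{rem}

\subsection{Proof of the Libgober-Wood formula}

\begin{proof}[Proof of Theorem \ref{thm:LW}]
If $\theta=0$ or $c=0$, Lemma \ref{lm:genus1} gives $Q(d_\pm)=0$, and we put $\delta=d_0$. Otherwise $48c=24-2\chi$ by Lemma \ref{lm:genus2}. Then \eqref{eq:y} and the identity
$$Q(2-\lambda)=Q(\lambda)-(24-2\chi)(\lambda-1)$$
give $Q(2-d_\pm)=0$, and we put $\delta=2-d_0$. In both cases $\delta\in\{d,2-d\}$ and
$$Q(\delta+2a)=Q(\delta-2a)=0.$$
Suppose that $a\neq0$. Then $\delta\pm2a$ are the two roots of $Q$. Their sum shows that $\delta=\chi/12$ is rational. Their product shows that $\delta^2=4a^2-m/2$ is an integer. So $\delta$ is an integer, which contradicts $d\notin\ZZ$. Hence $a=0$ and $Q(\delta)=0$.
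\end{proof}

\begin{rem}
The formula can be tested on cubic hypersurfaces of odd dimension $n$, with $\delta=(n+2)/3$.
\begin{center}
\begin{tabular}{c||c|c|c|c}
$n$&$\delta$&$h^{\pm1}$&$h^{\pm3}$&both sides of \eqref{eq:LW}\\\hline
3&5/3&5&0&40/3\\\hline
5&7/3&21&0&28\\\hline
9&11/3&330&11&220/3
\end{tabular}
\end{center}
\end{rem}

\subsection{Proof of the gap theorem}

If $h^k(A)=0$ for all odd $k$ with $|k|\geq3$, then \eqref{eq:LW} becomes
\begin{equation}\label{eq:level one}
6\delta^2+(b-2)\delta-3b=0.
\end{equation}

\begin{lm}\label{lm:table}
Let $b\geq0$ be an even integer. Equation \eqref{eq:level one} has rational roots only in the following cases.
\begin{center}
\begin{tabular}{l||c|c|c|c|c|c}
$b$&$0$&$2$&$10$&$20$&$42$&$112$\\\hline
larger root&$1/3$&$1$&$5/3$&$2$&$7/3$&$8/3$\\\hline
smaller root&$0$&$-1$&$-3$&$-5$&$-9$&$-21$
\end{tabular}
\end{center}
\end{lm}
\begin{proof}
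The discriminant is $(b+34)^2-4\cdot288$. It is a square if and only if $b+34=i+j$ for positive integers $i\leq j$ with $ij=288$. Since $b$ is even, both $i$ and $j$ are even. This leaves $(i,j)=(16,18)$, $(12,24)$, $(8,36)$, $(6,48)$, $(4,72)$ and $(2,144)$. The roots are $(2-b\pm(j-i))/12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Theorem \ref{thm:first gap} we may assume that $1<d<2$ and that $A$ has rank two. Theorem \ref{thm:LW} leaves two cases. In both, the coefficients $3k^2-\delta$ in \eqref{eq:LW} are positive.

{\bf Case $\delta=2-d$:}
Here $0<\delta<1$, so the left side of \eqref{eq:LW} is less than $4$. If $b>0$, then $b\geq2$ and the right side is greater than $4$. Hence $b=0$. Then $\delta=1/3$ and $d=5/3$.

{\bf Case $\delta=d$:}
Here the left side of \eqref{eq:LW} is less than $20$. If $h^k(A)\neq0$ for some odd $k\geq3$, the terms $k$ and $-k$ together exceed $50$. So \eqref{eq:level one} holds. By Lemma \ref{lm:table}, the only rational solution with $1<d<2$ is $d=5/3$, $b=10$.
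\end{proof}

\begin{rem}\label{rem:irrational}
Rationality was used only in the last sentence. Without it, the second case shows that $d$ is the positive root of \eqref{eq:level one} for one of $b=4,6,\cdots,18$. So the spectral dimension of a balanced atom takes at most eight values between $1$ and $2$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:threefold}]
The odd cohomology of $X$ is $H^{2,1}\oplus H^{1,2}$. So every atom is balanced, and Theorem \ref{thm:LW} gives \eqref{eq:level one}. The non-integral roots in Lemma \ref{lm:table} are $1/3$, $5/3$, $7/3$ and $8/3$. Since $d\geq1$ by Theorem \ref{thm:first gap}, we have $d=\max(\delta,2-\delta)$. This gives the four pairs.
\end{proof}

\appendix
\section{The cubic threefold}

The values $0$ and $1$ are attained by a point and by a curve of positive genus. The value $5/3$ for the cubic threefold is well known (see \cite{CKK}). We recall the computation in our conventions.

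Let $h$ be the hyperplane class and $q$ the Novikov variable. At $\tau=0$ the even quantum ring is generated by $h$, with the relation $h^4=27qh^2$. So $E\star=2h\star$ has two simple nonzero eigenvalues and one nilpotent Jordan block of size two. By Hensel's lemma these three blocks extend over $K_0[[\tau]]$, where $K_0$ is an algebraic closure of the fraction field of $\Lambda$. Atoms of rank one have no odd part, while $H^3(X)\neq0$. Hence the block of size two does not split, and it gives an atom $A$ of rank two with $b=10$.

On $A^{\ev}$ the operator $E\star-u$ is nilpotent, and it is nonzero also at $\tau=0$. Choose an isotropic frame $e_0,e_1$ of $\cL$ with constant pairing, such that $e_1$ reduces to a nilpotent element. In this frame the $z^0$-term of $\nabla_A$ is skew, and hence diagonal. So $\nabla_A$ preserves the lattice spanned by $e_0$ and $e_1/z$, and $e_0$ is a cyclic vector for its residue. By flatness the eigenvalues of the residue do not depend on $\tau$.

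At $\tau=0$, the pairing of a flat section with the unit has the form $z^{-3/2}\varphi(v)$, where $v=q/z^2$ and
$$\big(\Theta^4-3v(3\Theta+1)(3\Theta+2)\big)\varphi=0,\qquad\Theta=v\partial_v.$$
The formal solutions at $v=\infty$ without an exponential factor begin with $v^{-1/3}$ and $v^{-2/3}$. So the eigenvalues of the residue are $-5/6$ and $-1/6$, and $d=5/3$.

\end{document}
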